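\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Lower central series for surface braid groups\\ via braided surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bellingeri, Gervais and Guaschi on the lower central series of braid groups of orientable surfaces. It uses no group presentation: the integer $n+g-1$ comes from a self-intersection number in $\Sph\times\Sigma_g$.
\end{abstract}

\section{Introduction}

The braid groups of a surface describe the motions of finitely many distinct points on it. For the disc they are Artin's groups, whose lower central series is constant from the second term on. In positive genus the series takes one more step. The purpose of this note is to compute that step by a direct geometric argument. We first fix some notation.

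\paragraph{Surface braid groups.} We write $\Sigma_{g,m}$ for the compact, connected, oriented surface of genus $g$ with $m$ boundary components, and $\Sigma_g$ for $\Sigma_{g,0}$. For a surface $\Sigma$, let $C_n(\Sigma)$ be the space of $n$-element subsets of its interior. The \emph{braid group} on $n$ strands is $B_n(\Sigma)=\pi_1(C_n(\Sigma))$.

\paragraph{Lower central series.} For a group $G$, put $\Gamma_1(G)=G$ and $\Gamma_{i+1}(G)=[G,\Gamma_i(G)]$. One calls $G$ \emph{perfect} when $\Gamma_2(G)=G$, and \emph{residually nilpotent} when the $\Gamma_i(G)$ have trivial intersection.

\medskip

The disc was treated by Gorin and Lin~\cite{GL}, and the sphere by Gon\c{c}alves and Guaschi~\cite{GG}. For positive genus, the following two theorems are due to Bellingeri, Gervais and Guaschi~\cite[Theorems~1 and~2]{BGG}.

\begin{thm}\label{th:closed}
Suppose that $g\geq 1$ and $n\geq 3$, and write $\Gamma_i=\Gamma_i(B_n(\Sigma_g))$.
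\begin{enumerate}[(a)]
\item $\Gamma_1/\Gamma_2\cong\Z^{2g}\oplus\Z_2$.
\item $\Gamma_2/\Gamma_3\cong\Z_{n+g-1}$.
\item $\Gamma_3=\Gamma_4$, and this group is perfect if $n\geq 5$.
\item The group $B_n(\Sigma_g)$ is not residually nilpotent.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:boundary}
Suppose that $g\geq 1$, $m\geq 1$ and $n\geq 3$, and write $\Gamma_i=\Gamma_i(B_n(\Sigma_{g,m}))$.
\begin{enumerate}[(a)]
\item $\Gamma_1/\Gamma_2\cong\Z^{2g+m-1}\oplus\Z_2$.
\item $\Gamma_2/\Gamma_3\cong\Z$.
\item $\Gamma_3=\Gamma_4$, and this group is perfect if $n\geq 5$.
\item The group $B_n(\Sigma_{g,m})$ is not residually nilpotent.
\end{enumerate}
\end{thm}

The difficult part is~(b), where one must show that certain powers of a half-twist survive modulo $\Gamma_3$. In~\cite{BGG} this rests on Bellingeri's presentations of $B_n(\Sigma)$~\cite{B}. The quotient by $\Gamma_3$ was later described, for one boundary component, as a semi-direct product~\cite{BGoG} and as a Heisenberg group~\cite{BPS}, again from presentations. The closest work to ours is that of Darn\'e, Palmer and Souli\'e~\cite[Chapter~6]{DPS}, who use disjoint supports to exhibit the largest nilpotent quotient as a central extension, for an arbitrary surface. To our knowledge, the order of the half-twist in this quotient has so far always been obtained from a complete set of relations for the braid group.

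We replace the presentation by a single count. A relation between half-twists defines a closed surface in $\Sph\times\Sigma_g$. Computing its self-intersection in two ways shows that the exponent sum of the relation is divisible by $2(n+g-1)$ (Proposition~\ref{prop:count}). This proves both theorems at once. Apart from elementary differential topology, we need only that Artin's generators generate the braid group of the disc and satisfy the braid relations. In particular, we use neither the Fadell--Neuwirth sequence, nor the absence of torsion in $B_n(\Sigma_g)$, nor the theorem of Gorin and Lin.

The tools are not new. The surface is a braided surface in the sense of Rudolph~\cite{R} (see also~\cite[Section~3]{APZ}), with $\Sigma_g$ in place of the disc as fibre. Comparing its normal bundle with the vertical tangent bundle is a standard device for surface bundles, used for instance in~\cite{Ha}. The subgroup $H$ below is taken from~\cite{BGG}, and the proof that $\sigma$ is central follows~\cite{BGG,DPS}. A connection with the Riemann--Hurwitz formula was noticed in~\cite{DPS}, where that formula is recovered from the lower central series.

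Section~\ref{sec:artin} contains the algebraic part of the argument, and Section~\ref{sec:surf} the geometric part. We do not consider the results of~\cite{BGG} on two strands or on pure braid groups.

\section{Consequences of the braid relations}\label{sec:artin}

From now on $\Sigma=\Sigma_{g,m}$ and $B=B_n(\Sigma)$, where $g\geq 1$, $m\geq 0$ and $n\geq 3$. Put $r=2g$ if $m=0$, and $r=2g+m-1$ otherwise. Choose $r$ arcs $e_1,\dots,e_r$ whose complement in the interior of $\Sigma$ is an open disc $D$. If $m=0$, they are the loops formed by the sides of the usual $4g$-gon, which meet at a single vertex. If $m\geq 1$, they are disjoint and have their ends on $\partial\Sigma$.

We take the base configuration $\{p_1,\dots,p_n\}$ in $D$. Artin's generator $\sigma_i$ exchanges $p_i$ and $p_{i+1}$ by an anticlockwise half-turn, inside a small disc containing no other $p_j$. By~\cite{A}, the elements $\sigma_1,\dots,\sigma_{n-1}$ generate $\pi_1(C_n(D))$ and satisfy
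\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i \quad\text{if } |i-j|\geq 2.
\]
A \emph{half-twist} is a conjugate of $\sigma_1$ in $B$. Any anticlockwise half-turn of two points in a small disc, with the other points fixed outside it, is freely homotopic to $\sigma_1$, since an isotopy of $\Sigma$ brings the disc and the points into standard position. In particular, each $\sigma_i$ is a half-twist.

Let $H$ be the normal closure of $\sigma_1\sigma_2^{-1}$ in $B$. Part~(b) of the next lemma adapts an argument of~\cite{GG,BGG}, and the elements used in part~(c) are familiar from~\cite{GL}.

\begin{lem}\label{lem:H}\mbox{}
\begin{enumerate}[(a)]
\item The $\sigma_i$ all have the same image $\sigma$ in $B/H$.
\item $H=[B,H]$, and $H\neq\{1\}$.
\item If $n\geq 5$, then $H$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation three times:
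\begin{equation}\label{eq:obs}
\text{if $uvu=vuv$ and $uv=vu$, then $u=v$.}
\end{equation}

(a) In $B/H$ we have $\sigma_1=\sigma_2$. If $\sigma_{i-1}=\sigma_i$ there, then $\sigma_{i+1}$ commutes with $\sigma_i$, so $\sigma_{i+1}=\sigma_i$ by~\eqref{eq:obs}.

(b) Modulo $[B,H]$, the element $\sigma_1\sigma_2^{-1}$ is central, so $\sigma_1$ and $\sigma_2$ commute and are equal by~\eqref{eq:obs}. Hence $H=[B,H]$. The permutation induced by $\sigma_1\sigma_2^{-1}$ is a $3$-cycle, so $H\neq\{1\}$.

(c) By~(a), $u=\sigma_1\sigma_4^{-1}$ and $v=\sigma_2\sigma_4^{-1}$ lie in $H$, so they commute modulo $[H,H]$. Since $\sigma_4$ commutes with $\sigma_1$ and $\sigma_2$, we have $uvu=vuv$. By~\eqref{eq:obs}, $\sigma_1\sigma_2^{-1}=uv^{-1}$ lies in $[H,H]$. This subgroup is normal in $B$, so it equals $H$.
\end{proof}

\section{Lower central series in positive genus}\label{sec:surf}

\subsection{Generators and commutators}

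Fix a direction transverse to each arc $e_j$. A \emph{$j$-crossing} is a braid whose points stay in $D$ except at one instant, when one of them passes through the interior of $e_j$ in that direction. For each $j$, choose a $j$-crossing $x_j$ in which only $p_1$ moves, along a loop missing the small disc that supports $\sigma_2$.

\begin{lem}\label{lem:quot}
The group $B/H$ is generated by $\sigma$ and the images of $x_1,\dots,x_r$. The element $\sigma$ is central in $B/H$, and $\Gamma_2(B/H)=\langle\sigma^2\rangle$.
\end{lem}

\begin{proof}
In a braid in general position, the points avoid the vertex (if there is one) and cross the arcs transversally, one at a time. As $C_n(D)$ is connected, $B$ is therefore generated by the $\sigma_i$ and the crossings. The configurations with one point in the interior of $e_j$ and the others in $D$ form a connected hypersurface, a copy of $\operatorname{int}(e_j)\times C_{n-1}(D)$. Sliding the instant of crossing along this hypersurface shows that any two $j$-crossings differ by left and right multiplication by braids in $D$, that is, by words in the $\sigma_i$. So the $\sigma_i$ and the $x_j$ generate $B$. Each $x_j$ commutes with $\sigma_2$, so $\sigma$ is central in $B/H$.

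Now let $x$ be a braid that moves only $p_1$, along a loop $\alpha$, and let $y$ be a braid that moves only $p_2$, along a loop $\beta$ transverse to $\alpha$. The formula
\[
(s,t)\longmapsto\{\alpha(s),\beta(t),p_3,\dots,p_n\}
\]
maps the torus $\mathbb{S}^1\times\mathbb{S}^1$, punctured at the $k$ solutions of $\alpha(s)=\beta(t)$, to $C_n(\Sigma)$. Along a small circle about a puncture, $\alpha(s)$ winds once around $\beta(t)$, by transversality. The image of this circle is thus freely homotopic to $\sigma_1^{\pm2}$. It follows that $[x,y]$ is a product of $k$ conjugates of $\sigma_1^{\pm 2}$.

Take $x=x_i$, and let $y$ be a $j$-crossing that moves only $p_2$. In $B/H$, the elements $y$ and $x_j$ differ by a power of the central element $\sigma$, so $[x_i,x_j]=[x_i,y]\in\langle\sigma^2\rangle$ there. Hence $\Gamma_2(B/H)\subseteq\langle\sigma^2\rangle$. Since $g\geq1$, we may instead take $\alpha$ and $\beta$ to be simple closed curves meeting exactly once. Then $[x,y]=\sigma^{\pm2}$ in $B/H$, which gives the reverse inclusion.
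\end{proof}

\subsection{Relations between half-twists}

We recall some standard facts (see for example~\cite[Chapter~5]{Hi}). The Euler number of an oriented plane bundle over a closed oriented surface is the sum of the indices of any section with isolated zeros. Under pull-back by a map of closed oriented surfaces, it is multiplied by the degree. It equals $2-2g$ for the tangent bundle of $\Sigma_g$. For the normal bundle of a closed oriented surface $S$ embedded in an oriented $4$-manifold, it equals the self-intersection number $S\cdot S$.

\begin{prop}\label{prop:count}
Suppose that $\tau_1^{\epsilon_1}\cdots\tau_k^{\epsilon_k}=1$ in $B$, where the $\tau_i$ are half-twists and $\epsilon_i=\pm1$. Then
\[
\epsilon_1+\dots+\epsilon_k=2(n+g-1)\,d
\]
for some integer $d$. If $m\geq1$, then $d=0$.
\end{prop}

\begin{proof}
We regard $\Sigma$ as a subsurface of $\Sigma_g$, by capping off its boundary components with discs. Let $w$ be a positively oriented complex coordinate on the disc supporting $\sigma_1$, such that $\sigma_1$ is the loop $\{\pm e^{\pi \sqrt{-1}\,t},p_3,\dots,p_n\}$, $0\leq t\leq1$.

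\smallskip
\emph{The surface.} Choose $k$ disjoint closed discs in $\Sph$, each with a positively oriented coordinate $z$, $|z|\leq 1$. For $z\neq0$ in the $i$th disc, let $f(z)\in C_n(\Sigma)$ consist of $p_3,\dots,p_n$ and the two solutions $w$ of
\begin{equation}\label{eq:model}
w^2=z \quad\text{if $\epsilon_i=1$},\qquad\qquad w^2=\bar z\quad\text{if $\epsilon_i=-1$}.
\end{equation}
Then $f$ sends the boundary of the $i$th disc to $\sigma_1^{\epsilon_i}$. Write $\tau_i=u_i\sigma_1u_i^{-1}$. Join a base point of $\Sph$ to the points $z=1$ of the discs, in order, by arcs that are otherwise disjoint, and define $f$ on the $i$th arc to be a loop representing $u_i$. The rest of $\Sph$ is a $2$-cell whose boundary is sent to $\tau_1^{\epsilon_1}\cdots\tau_k^{\epsilon_k}=1$, so $f$ extends over it. After a perturbation away from the $k$ centres, $f$ is a smooth map from the complement of the centres to $C_n(\Sigma)$.

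Let $S$ be the closure of $\{(z,x)\mid x\in f(z)\}$ in $\Sph\times\Sigma_g$. It is locally the graph of a smooth map from $\Sph$ to $\Sigma_g$, except at one point $q_i$ over each centre, where it is given by~\eqref{eq:model} and is parametrised by $w$. So $S$ is a smooth closed surface, possibly disconnected, and it is an $n$-fold branched covering of $\Sph$. We give it the orientation lifted from $\Sph$. The coordinate $w$ on $S$ near $q_i$ is then positively oriented if $\epsilon_i=1$, and negatively oriented if $\epsilon_i=-1$.

Let $d$ be the degree of the projection $S\to\Sigma_g$. If $m\geq 1$, this projection misses the caps, so $d=0$.

\smallskip
\emph{Its self-intersection.} Since $H_1(\Sph)=0$, the K\"unneth formula gives $[S]=n[\Sph\times\mathrm{pt}]+d[\mathrm{pt}\times\Sigma_g]$. Hence the normal bundle $\nu$ of $S$ has Euler number $S\cdot S=2nd$.

The pull-back $V$ of $T\Sigma_g$ to $S$ has Euler number $(2-2g)d$. Consider the natural map $V\to\nu$. Wherever $S$ is a graph, it is an orientation-preserving isomorphism. Near $q_i$, the differential of $w^2-z$, or of $w^2-\bar z$, trivialises $\nu$, and $V\to\nu$ becomes multiplication by $2w$. In particular, this trivialisation respects the orientation of $\nu$.

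Choose a section of $V$ with isolated zeros, none of which is a $q_i$. Its image in $\nu$ has these same zeros with the same indices, and one further zero at each $q_i$. The latter has index $1$ in the coordinate $w$, and hence index $\epsilon_i$ for the orientation of $S$. Therefore
\[
2nd=(2-2g)d+\epsilon_1+\dots+\epsilon_k. \qedhere
\]
\end{proof}

For closed surfaces, the value $d=1$ is attained.

\begin{prop}\label{prop:cover}
If $m=0$, then some product of $2(n+g-1)$ half-twists is trivial in $B$.
\end{prop}

\begin{proof}
Start with the hyperelliptic double covering $\Sigma_g\to\Sph$, which has $2g+2$ branch values. To add a sheet, choose a short arc in $\Sph$ missing the branch values, slit one existing sheet and a new copy of $\Sph$ along it, and glue them crosswise. This is a connected sum with a sphere, so the genus is unchanged, and it creates two branch values. After $n-2$ steps we have an orientation-preserving branched covering $\varphi\colon\Sigma_g\to\Sph$ of degree $n$ with $2(n+g-1)$ branch values. Over each of them, exactly two sheets meet, as in $w^2=z$.

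The map $z\mapsto\varphi^{-1}(z)$ sends the complement of the branch values to $C_n(\Sigma_g)$. It takes a small anticlockwise circle about each branch value to a loop freely homotopic to $\sigma_1$. When suitably joined to a base point, these circles have trivial product in the fundamental group of the punctured sphere, and so do their images in $B$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{th:closed} and~\ref{th:boundary}]
Write $\Gamma_i=\Gamma_i(B)$. Since $H=[B,H]$, we have $H\subseteq\Gamma_i$ for all $i$. By Lemma~\ref{lem:quot}, $\Gamma_2(B/H)$ is central in $B/H$, so $\Gamma_3\subseteq H$. Thus
\[
\Gamma_i=H\quad\text{for all } i\geq3.
\]

(a) By Lemma~\ref{lem:quot}, the Abelian group $B/\Gamma_2$ is generated by $x_1,\dots,x_r$ and $\sigma$, with $\sigma^2=1$. The strands of a braid together form a $1$-cycle in $\Sigma$. Its intersection numbers with $e_1,\dots,e_r$, together with the parity of the permutation, define a homomorphism $B/\Gamma_2\to\Z^r\oplus\Z_2$. This sends $x_1,\dots,x_r,\sigma$ to the standard generators, so it is an isomorphism.

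(b) We have $\Gamma_2/\Gamma_3=\Gamma_2(B/H)=\langle\sigma^2\rangle$, so it remains to find the order of $\sigma$. Suppose that $\sigma^\ell=1$ in $B/H$. Then $\sigma_1^\ell$ is a product of conjugates of $(\sigma_1\sigma_2^{-1})^{\pm1}$, which gives a relation between half-twists with exponent sum $\ell$. By Proposition~\ref{prop:count}, $\ell$ is a multiple of $2(n+g-1)$, and $\ell=0$ if $m\geq1$. Conversely, every half-twist maps to the central element $\sigma$, so if $m=0$ then $\sigma^{2(n+g-1)}=1$ by Proposition~\ref{prop:cover}. Hence $\sigma^2$ has order $n+g-1$ if $m=0$, and infinite order if $m\geq 1$.

(c) We have $\Gamma_3=\Gamma_4=H$, which is perfect for $n\geq5$ by Lemma~\ref{lem:H}(c).

(d) The intersection of the $\Gamma_i$ is $H$, which is non-trivial by Lemma~\ref{lem:H}(b).
\end{proof}

\begin{thebibliography}{BGoG}

\bibitem[APZ]{APZ} N.~Apostolakis, R.~Piergallini and D.~Zuddas, Lefschetz fibrations over the disc, arXiv:1104.4536.

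\bibitem[A]{A} E.~Artin, Theory of braids, \emph{Ann. of Math.} \textbf{48} (1947), 101--126.

\bibitem[B]{B} P.~Bellingeri, On presentations of surface braid groups, \emph{J. Algebra} \textbf{274} (2004), 543--563.

\bibitem[BGG]{BGG} P.~Bellingeri, S.~Gervais and J.~Guaschi, Lower central series for surface braid groups, arXiv:math/0512155.

\bibitem[BGoG]{BGoG} P.~Bellingeri, E.~Godelle and J.~Guaschi, Exact sequences, lower central series and representations of surface braid groups, arXiv:1106.4982.

\bibitem[BPS]{BPS} C.~Blanchet, M.~Palmer and A.~Shaukat, Heisenberg homology on surface configurations, arXiv:2109.00515.

\bibitem[DPS]{DPS} J.~Darn\'e, M.~Palmer and A.~Souli\'e, When the lower central series stops: a comprehensive study for braid groups and their relatives, arXiv:2201.03542.

\bibitem[GG]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, The lower central and derived series of the braid groups of the sphere and the punctured sphere, arXiv:math/0603701.

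\bibitem[GL]{GL} E.~A.~Gorin and V.~Ya.~Lin, Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids, \emph{Math. USSR Sbornik} \textbf{7} (1969), 569--596.

\bibitem[Ha]{Ha} U.~Hamenst\"adt, Some topological properties of surface bundles, arXiv:1206.0263.

\bibitem[Hi]{Hi} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics \textbf{33}, Springer, 1976.

\bibitem[R]{R} L.~Rudolph, Braided surfaces and Seifert ribbons for closed braids, \emph{Comment. Math. Helv.} \textbf{58} (1983), 1--37.

\end{thebibliography}

\end{document}
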